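\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\begin{frontmatter}

\title{A short disproof of the Corsten--Frankl conjecture on diameter-Ramsey simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to a conjecture of Corsten and Frankl, the diameter-Ramsey simplices are exactly those whose convex hull contains their circumcenter. Mao found counterexamples in all dimensions $d\ge 3$. We give a short, self-contained proof of this result. Our simplex consists of one base of a right prism over a regular $(d-1)$-simplex, together with one vertex of the other base. A single count in a square grid shows that it is diameter-Ramsey. Its circumcenter is the center of the prism, which has a barycentric coordinate equal to $1/d-1/2$.
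\end{abstract}

\end{frontmatter}

\section{Introduction}

\noindent Euclidean Ramsey theory, which goes back to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus \cite{EGMRSS}, asks which configurations must appear in a single color whenever a space of high dimension is finitely colored. We consider a version in which the colored set must have the same diameter as the configuration.

Put $[n]:=\{1,\dots,n\}$. A finite subset $A$ of a Euclidean space is \emph{diameter-Ramsey} if for each integer $q\ge 1$ one can find a finite set $R$ in some Euclidean space, with $\diam(R)=\diam(A)$, that contains a monochromatic congruent copy of $A$ however its points are colored with $q$ colors. We call $R$ a \emph{witness}. A \emph{$d$-simplex} is a set of $d+1$ affinely independent points. Its \emph{circumcenter} is the unique point of its affine hull that is equidistant from all of them.

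The notion is due to Frankl, Pach, Reiher, and R\"odl \cite{FPRR}, who established the property for products of regular simplices and deduced it for acute and right triangles. Corsten and Frankl \cite{CF} showed that it fails when the circumradius exceeds $\diam(A)/\sqrt2$, and they suggested a characterization for simplices.

\begin{conjecture}[\cite{CF}]\label{conj:CF}
The diameter-Ramsey simplices are exactly the simplices $A$ with circumcenter in $\conv(A)$.
\end{conjecture}

Mao \cite[Theorem~4.3]{Mao1} refuted this for every $d\ge 3$. That proof uses the product theorem of \cite{FPRR} to derive a criterion in terms of decompositions of squared distances. It applies the criterion to a three-parameter family $A_d(s,t,u)$, and then solves a linear system to find the circumcenter. In a second paper \cite{Mao2}, Mao treated $d=2$ by means of the hypergraph Ramsey theorem.

Our aim is a proof for $d\ge 3$ that needs no product theorem, no criterion, and no linear system. We use $d+1$ vertices of a prism, so that the circumcenter is known in advance, and we obtain the Ramsey property by one count. For $d=2$ these vertices are three corners of a rectangle, which is how right triangles are handled in \cite{FPRR}. Our simplex is also the limiting case $s=0$, $t=u=2$ of Mao's family. That case is excluded in \cite{Mao1}, where $s>0$ is used to prove affine independence. The count is the folklore deletion argument for finding a double star in a dense bipartite graph. The complete proof consists of Lemma~\ref{lem:grid} and Propositions~\ref{prop:DR} and~\ref{prop:center}, and it relies on no earlier result.

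\section{A basic lemma}

We regard $(i,j)\in[n]\times[n]$ as the cell in row $i$ and column $j$ of a grid.

\begin{lemma}\label{lem:grid}
Let $d,q\ge 1$ and $n=qd+1$. In any $q$-coloring of $[n]\times[n]$ there are $d+1$ cells of one color such that $d$ of them lie in one row and the last lies in the column of one of these $d$.
\end{lemma}

\begin{proof}
Mark a cell if its color occurs at most $d-1$ times in its row, or only once in its column. The first rule marks at most $q(d-1)$ cells in each row, and the second marks at most $q$ cells in each column. So at most $nqd<n^2$ cells are marked. An unmarked cell shares its color with $d-1$ other cells of its row and with another cell of its column, as required.
\end{proof}

\section{A counterexample family}

Let $e_1,e_2,\dots$ be the standard unit vectors, and represent the cell $(i,j)$ by the point $x_{ij}:=(e_i,e_j)\in\mathbb R^n\times\mathbb R^n$. For distinct cells,
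\begin{equation}\label{eq:dist}
\|x_{ij}-x_{k\ell}\|=
\begin{cases}
\sqrt2, & \text{if } i=k \text{ or } j=\ell,\\
2, & \text{otherwise.}
\end{cases}
\end{equation}
For $n\ge d\ge 2$, define
\[
A_d:=\{x_{11},x_{12},\dots,x_{1d},\,x_{21}\}.
\]
Up to congruence, $A_d$ does not depend on $n$. It is a $d$-simplex, because $x_{11},\dots,x_{1d}$ are linearly independent and $x_{21}$ is not in their span.

\begin{proposition}\label{prop:DR}
The simplex $A_d$ is diameter-Ramsey.
\end{proposition}

\begin{proof}
Given $q$, let $n=qd+1$ and $R:=\{x_{ij}:i,j\in[n]\}$. By \eqref{eq:dist},
\[
\diam(R)=2=\|x_{12}-x_{21}\|=\diam(A_d).
\]
For any $q$-coloring of $R$, Lemma~\ref{lem:grid} gives $d+1$ points of one color, and by \eqref{eq:dist} they form a congruent copy of $A_d$.
\end{proof}

\begin{proposition}\label{prop:center}
If $d\ge 3$, then the circumcenter of $A_d$ is not in $\conv(A_d)$.
\end{proposition}

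\begin{proof}
Consider the point
\[
O:=\Bigl(\frac{e_1+e_2}{2},\ \frac{e_1+\dots+e_d}{d}\Bigr)
=\frac1d\,(x_{11}+\dots+x_{1d})+\frac12\,(x_{21}-x_{11}).
\]
Its first component is equidistant from $e_1,e_2$, and its second is equidistant from $e_1,\dots,e_d$. Hence $O$ is equidistant from the points of $A_d$. The coefficients on the right add up to $1$, so $O$ lies in the affine hull of $A_d$ and is the circumcenter. Its barycentric coordinate at $x_{11}$ is $\frac1d-\frac12<0$, so $O\notin\conv(A_d)$.
\end{proof}

The two propositions together prove Mao's theorem.

\begin{theorem}\label{thm:main}
In each dimension $d\ge 3$ there is a $d$-simplex, namely $A_d$, that is diameter-Ramsey and does not contain its circumcenter in its convex hull. \qed
\end{theorem}

\begin{example}[The case $d=3$]
The tetrahedron $A_3$ is similar to
\[
\{(0,0,0),\ (2,0,0),\ (1,\sqrt3,0),\ (0,0,2)\},
\]
an equilateral triangle with a perpendicular edge at one corner. The circumcenter is $(1,1/\sqrt3,1)$, with barycentric coordinates $(-\frac16,\frac13,\frac13,\frac12)$. For two colors, the witness is a $7\times7$ grid.
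\end{example}

\section{Final remarks}

The proof gives an explicit witness with $(qd+1)^2$ points for $q$ colors. For $d=2$, however, $A_2$ is a right triangle and does not contradict Conjecture~\ref{conj:CF}. Mao \cite{Mao2} showed that all triangles with largest angle below $135^\circ$ are diameter-Ramsey, using weighted $k$-subsets and a binary-tree construction. If one only wants a counterexample, weighted pairs suffice and no tree is needed. We record this special case of Mao's weighted-subset method, since it extends the existence statement of Theorem~\ref{thm:main} to all $d\ge 2$.

\begin{remark}[The planar case]
Let $T$ be the triangle with squared side lengths $2,6,10$. Its largest angle has cosine $-1/\sqrt{12}$, so $T$ is obtuse and its circumcenter lies outside $\conv(T)$.

Fix $q$. By Ramsey's theorem \cite{Ramsey}, there is an $N$ such that every $q$-coloring of the pairs in $[N]$ has four elements all of whose pairs get the same color. Let $R$ consist of the points $y_{ij}:=e_i+2e_j$ with $1\le i<j\le N$. They have squared norm $5$ and nonnegative inner products, so $\diam(R)\le\sqrt{10}$. In any $q$-coloring of $R$, there are $i<j<k<\ell$ such that $y_{ij}$, $y_{j\ell}$, $y_{k\ell}$ have the same color. Since
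\[
\|y_{j\ell}-y_{k\ell}\|^2=2,\qquad
\|y_{ij}-y_{j\ell}\|^2=6,\qquad
\|y_{ij}-y_{k\ell}\|^2=10,
\]
these points form a copy of $T$, and $\diam(R)=\diam(T)$. Thus $T$ is diameter-Ramsey.
\end{remark}

\end{document}
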